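# Sharp bounds on matter accretion onto hairy black holes, and the Euler–Heisenberg black hole with scalar hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the steady accretion rate of a perfect fluid onto every static, spherically symmetric black hole whose hair obeys the null energy condition. For the fluid $p=k\varepsilon$ with $k\ge1/3$, no such black hole accretes faster than the Schwarzschild(–AdS) black hole of the same mass. For $k<1/3$ an asymptotically flat one can, even under the dominant energy condition. We find the best possible excess factor under the null energy condition in closed form. It rises from $1$ at $k=1/3$ to $4/e$ as $k\to0$. In the asymptotically flat case, the rate of any barotropic fluid whose sound speed does not decrease with density lies between the Schwarzschild rate for the same horizon area and $4/e$ times the Schwarzschild rate for the same mass. For the magnetically charged Euler–Heisenberg black hole with scalar hair, we establish how the rate depends on the parameters, to all orders in the scalar charge.

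## I. Introduction

Black holes (BHs) grow by accretion, and the rate of growth depends on the geometry outside the horizon. The simplest model is a steady radial inflow. Bondi [1] solved it in Newtonian gravity and found that the transonic flow carries the largest possible flux. Michel [2] treated the Schwarzschild BH, and Babichev et al. [3] considered linear equations of state. Mach, Malec and Karkowski [4] included a cosmological constant. Mach [5] showed that on Schwarzschild–AdS the fluid $p=k\varepsilon$ has global flows only for $k\ge1/3$. Chaverra and Sarbach [6] proved existence and uniqueness of the transonic flow for metrics that satisfy monotonicity conditions and a condition of proximity to Schwarzschild. Koga and Harada [7] identified the sonic points of radiation with photon spheres. The Hamiltonian method [6,8] has since been applied to many individual metrics.

One of these is the magnetically charged Euler–Heisenberg (EH) BH with scalar hair of Karakasis et al. [9]. Rehman, Abbas, Zhu and Mustafa [10] expanded its metric to first order in the scalar charge and located the sonic points numerically. They concluded from plots that accretion is fastest when the BH parameters are small. This suggests a general question: at a given mass, can hair make a BH accrete faster?

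Related questions have been studied for the horizon and the shadow. Yang, Li and Cai [11] and Xiao and Yang [12] derived the static spherical Penrose inequality from the null energy condition (NEC). Yang and Lü [13] bounded the shadow radius by $3\sqrt3M$ under the weak and strong energy conditions. Hod [14] and Fu and Song [15] bounded it from below using the weak energy condition. In the language of accretion, these results concern the two values $k=1$ and $k=1/3$.

Here we answer the question for every $k$, using the NEC alone. It is the natural hypothesis, since the scalar hair of Ref. [9] can have negative energy density. Let $\dot M_S(\mu)$ be the accretion rate of the Schwarzschild(–AdS) BH of mass $\mu$. Let $M$ be the mass of the hairy BH, and $M_h$ the mass of the Schwarzschild(–AdS) BH with the same horizon area. We prove
$$
\dot M_S(M_h)\le\dot M\le C(k)\,\dot M_S(M). \tag{1}
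$$
Here $C(k)=1$ for $k\ge1/3$, while for $k<1/3$
$$
C(k)=\Big(\frac{R_0}{R_c}\Big)^{2}\Big(\frac{1-2M/R_c}{1-2M/R_0}\Big)^{\frac{1-k}{2k}},\qquad
R_c=\frac{1+3k}{2k}M,\qquad R_0=R_c+\frac{\sqrt{1-3k}}{2k}M. \tag{2}
$$
In the asymptotically flat case neither side of (1) can be improved, for any $k$. To our knowledge, the threshold $k=1/3$ for the upper bound and the constant (2) have not appeared before.

Section II describes the space-times and derives three geometric inequalities. Section III gives the fluid equations, and Sec. IV expresses the accretion rate through the sonic points. Section V treats isothermal and general barotropic fluids. Section VI collects the bounds and applies them to the exact EH solution. We conclude in Sec. VII.

## II. The space-time of hairy black holes

### A. Metric and energy condition

We set $G=c=1$ and write the exterior of a static, spherically symmetric BH as
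$$
ds^2=-f(x)\,dt^2+\frac{dx^2}{f(x)}+R(x)^2d\Omega^2. \tag{3}
$$
The functions $f$ and $R$ are smooth for $x\ge x_h$ and positive for $x>x_h$, with $f(x_h)=0$ and $R_h=R(x_h)>0$. A prime denotes $d/dx$. With $\lambda=-\Lambda/3\ge0$, define
$$
z=\frac f{R^2}-\lambda,\qquad P=\frac12R^4z'.
$$
Write the Einstein tensor as $G^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t)$. Then
$$
R''=-\frac{R(\rho+p_r)}{2f},\qquad P'+1=R^2(\rho+p_t). \tag{4}
$$
At infinity we require
$$
R-x\to0,\qquad z\to0,\qquad x+P\to3M. \tag{5}
$$
These conditions correspond to $f=\lambda R^2+1-2M/x+o(1/x)$, and for $\lambda=0$ the constant $M$ is the ADM mass. The quantity $(x+P)/3$ is the quasi-local mass of Ref. [12], written in the coordinate $x$.

The NEC states that $\rho+p_r\ge0$ and $\rho+p_t\ge0$. By (4), it says exactly that $R$ is concave and $x+P$ is nondecreasing. Together with (5) and $f'(x_h)\ge0$, this gives
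$$
R'\ge1,\qquad R\le x,\qquad P\le3M-x,\qquad P(x_h)\ge0. \tag{6}
$$
In particular $3M\ge x_h>0$, and $R$ can be used as a coordinate.

For the Schwarzschild(–AdS) metric of mass $\mu$, the function $z$ is
$$
z_\mu(R)=\frac1{R^2}-\frac{2\mu}{R^3},\qquad \frac{dz_\mu}{dR}=\frac{2(3\mu-R)}{R^4}.
$$
It decreases with $\mu$, and for $\mu>0$ its maximum is $z_\mu(3\mu)=1/(27\mu^2)$. In general
$$
\frac{dz}{dR}=\frac{2\Pi}{R^4},\qquad \Pi=\frac P{R'}.
$$
The horizon mass is $M_h=(R_h+\lambda R_h^3)/2$, so that $z(x_h)=-\lambda=z_{M_h}(R_h)$.

### B. Three comparison inequalities

**1. The region $x\le3M$.** For $x\ge3M$ we have $-P\ge x-3M\ge0$ and $R\le x$. Hence
$$
z(3M)=\int_{3M}^\infty\frac{-2P}{R^4}\,dx\ge\int_{3M}^\infty\frac{2(x-3M)}{x^4}\,dx=\frac1{27M^2}. \tag{7}
$$
For $x\le3M$ we have $P\le3M-R$ and $3M-R\ge0$. Therefore $\Pi\le3M-R$, that is, $dz/dR\le dz_M/dR$. Integrating inward from (7) gives
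$$
z\ge z_M(R)\qquad\text{for }x_h\le x\le3M. \tag{8}
$$
At the horizon this is the inequality $M_h\le M$ of Refs. [11,12], whose proof uses the same idea.

**2. A bound in terms of the horizon.** Fix a point $x_1$ and define $\mu_1$ by $z(x_1)=z_{\mu_1}(R_1)$. In this subsection a subscript on $R$, $P$ or $\Pi$ denotes the value at the corresponding point. We show that $\mu_1\ge M_h$.

Let $x_a\le x$. By the NEC and $R'\ge1$,
$$
P\ge P_a-(x-x_a)\ge P_a-(R-R_a).
$$
If the right side is nonpositive, it is also a lower bound for $\Pi$. If it is positive, then $1\le R'\le R'_a$ gives $\Pi\ge\Pi_a-(R-R_a)$. In both cases
$$
\Pi\ge\min(P_a,\Pi_a)-(R-R_a).
$$
Inserting this in $z(x_1)=-\int_{R_1}^\infty2\Pi R^{-4}dR$, we find
$$
R_a+\min(P_a,\Pi_a)\le3\mu_1\qquad\text{for all }x_a\le x_1. \tag{9}
$$

Suppose first that $R_1\le3\mu_1$. Then $\Pi\le3\mu_1-R$ on $[x_h,x_1]$. This follows from (9) where $P\ge0$, and it is trivial where $P<0$. Integrating inward gives $z(x_h)\ge z_{\mu_1}(R_h)$, so $\mu_1\ge M_h$.

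By (7), $z$ attains a positive maximum at an interior point, where $P=0$. By (9), that point falls under the case just treated. Consequently
$$
\max z\le\frac1{27M_h^2}. \tag{10}
$$

Suppose now that $R_1>3\mu_1$. Then (9) gives $P_1\le3\mu_1-R_1<0$. At $x=x_1-\tau$, with $0\le\tau<R_1-3\mu_1$, we have
$$
-P\ge R_1-\tau-3\mu_1>0,\qquad R\le R_1-\tau.
$$
Since $P(x_h)\ge0$, the horizon is not met in this range. Thus $x_2=x_1-(R_1-3\mu_1)\ge x_h$, and $3\mu_1\ge R_2>0$. Moreover,
$$
z(x_2)\ge z_{\mu_1}(R_1)+\int_0^{R_1-3\mu_1}\frac{2(R_1-\tau-3\mu_1)}{(R_1-\tau)^4}\,d\tau=\frac1{27\mu_1^2}.
$$
Comparison with (10) again gives $\mu_1\ge M_h$.

We have shown that throughout the exterior
$$
f\le1-\frac{2M_h}R+\lambda R^2. \tag{11}
$$
For $\lambda=0$ and nonnegative energy density this is known [15]. Here the sign of $\rho$ is unrestricted.

**3. The region $x\ge3M$.** Inequality (8) can fail in this region, but an integrated version survives. Put
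$$
s=x-3M,\qquad \zeta(x)=\int_x^\infty\frac{2s}{R^4}\,dx,\qquad E=s^2+R^4\zeta.
$$
By (6), $\zeta\le z$. Direct differentiation gives
$$
\frac{dE}{dR}=4R^3\zeta,\qquad \frac d{dR}\frac E{R^4}=-\frac{4s^2}{R^5}. \tag{12}
$$
For $R\ge3M$ we have $s\ge R-3M\ge0$. Since $E/R^4\to0$ at infinity, the second identity yields
$$
E\ge4R^4\int_R^\infty\frac{(\tilde R-3M)^2}{\tilde R^5}\,d\tilde R=(R-3M)^2+R(R-2M).
$$

Now suppose that $z\le cR^{-\kappa}$ for some $c>0$ and $0<\kappa<2$. At $s=0$,
$$
E=R^4\zeta\le cR^{4-\kappa}<\frac{4c}{4-\kappa}R^{4-\kappa}.
$$
The first identity in (12) preserves this strict inequality for all $s>0$. Therefore
$$
\frac{4c}{4-\kappa}R^{4-\kappa}>(R-3M)^2+R(R-2M)\qquad\text{for all }R\ge3M. \tag{13}
$$

### C. The magnetically charged EH black hole

The solution of Ref. [9] has mass $M=m$, magnetic charge $Q$, EH coupling $\alpha\ge0$ and scalar charge $\nu\ge0$. In terms of the radial coordinate $r$ used there,
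$$
x=r+\frac\nu2,\qquad R^2=r(r+\nu)=x^2-\frac{\nu^2}4.
$$
Its stress tensor gives
$$
2R^2(\rho+p_t)=g(R)\equiv\frac{4Q^2}{R^2}-\frac{16\alpha Q^4}{R^6}.
$$
We integrate the second equation in (4) subject to (5), using $dx=R\,dR/x$. This gives the exact metric function $f=R^2(\lambda+z)$ in the form
$$
z(R_1)=\frac1{R_1^2}-\int_{R_1}^\infty\frac{6m-q(R)}{R^3x}\,dR,\qquad
q(R_1)=\int_{R_1}^\infty\frac{g(R)\,R}{x}\,dR, \tag{14}
$$
where $x=\sqrt{R^2+\nu^2/4}$. Since $R(x)$ is concave, the NEC holds exactly when
$$
R_h^4\ge4\alpha Q^2. \tag{15}
$$

Equation (14) depends on $\nu$ only through $\nu^2$. The term linear in $\nu$ that is kept in Ref. [10] is therefore the coordinate shift $r\to r+\nu/2$. The physical effect of the hair begins at the next order.

## III. Fundamental equations for spherical accretion flow

We consider an isentropic test fluid with number density $n$, energy density $\varepsilon$, pressure $p$ and enthalpy per particle $h=(\varepsilon+p)/n$. Its sound speed $a$ is given by $a^2=d\ln h/d\ln n$.

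For steady radial inflow with $u=u^x<0$, conservation of particles and of energy gives [2,6]
$$
R^2nu=-j,\qquad h\sqrt{f+u^2}=\mathcal E, \tag{16}
$$
with constants $j$ and $\mathcal E$. The energy flux through every sphere is $4\pi\mathcal Ej$. Static observers measure the speed $\omega$, where $\omega^2=u^2/(f+u^2)$.

We treat two classes of fluids.

- **Isothermal fluids.** Here $p=k\varepsilon$ with $0<k\le1$, so that $h\propto n^k$. We allow any $\lambda\ge0$.
- **General barotropic fluids.** Here $h(n)$ is $C^2$ on $(0,\infty)$, $0<a<1$, and $a$ is nondecreasing in $n$. We take $\lambda=0$ and $\mathcal E=h(n_\infty)$. This class contains the polytropes $p=Kn^\gamma$ with $1<\gamma\le2$.

When two BHs are compared, the fluid, $\mathcal E$ and $\lambda$ are the same for both.

## IV. Dynamical system and sonic points

A flow lies on the level set $\mathcal H=\mathcal E^2$ of the Hamiltonian $\mathcal H=h^2f/(1-\omega^2)$. We follow Bondi's maximal-flux argument [1]. Eliminating $u$ from (16) gives
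$$
\frac{j^2}{R^4}=n^2\Big(\frac{\mathcal E^2}{h^2}-f\Big). \tag{17}
$$

Leave aside $k=1$ for the moment, and fix $f>0$. When $\lambda=0$ we have $f<1$ by (11). The $n$-derivative of the right side of (17) is
$$
2n\Big[\frac{(1-a^2)\mathcal E^2}{h^2}-f\Big]=\frac{2n\mathcal E^2}{h^2}(\omega^2-a^2).
$$
The bracket is strictly decreasing in $n$. It is negative for large $n$, because $h\to\infty$. It is positive for small $n$, because either $h\to0$, or $a\to0$ with $h(0)<\mathcal E$.

The right side of (17) therefore rises from zero to a single maximum, which we call $J(f)^2$, and then falls to negative values. The maximum occurs at the sonic value $\omega^2=a^2$. Equation (17) has a subsonic and a supersonic root if $j<R^2J(f)$, a double root if $j=R^2J(f)$, and no root otherwise.

Define the accretion rate $\dot M$ as the largest energy flux of a steady flow on the whole exterior. Then
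$$
\dot M=4\pi\mathcal E\inf_{x>x_h}R^2J(f). \tag{18}
$$
Every transonic flow on the whole exterior has this rate, since it passes through a double root. Conversely, if the infimum is attained at $x_c>x_h$, one can switch there from the subsonic to the supersonic root, which gives Michel's flow. The number of sonic points plays no role in what follows.

Differentiating the maximum gives $dJ^2/df=-n^2$, and so
$$
\frac{d\ln J}{d\ln f}=-\frac{1-a^2}{2a^2}, \tag{19}
$$
with $a$ evaluated at the sonic density. This density decreases as $f$ increases. Hence $J$ is strictly decreasing, and $\ln J$ is a concave function of $\ln f$.

## V. Applications to test fluids

### A. Isothermal test fluid

Put $\beta=(1-k)/(2k)$, and define $n_{\mathcal E}$ by $h(n_{\mathcal E})=\mathcal E$. Equation (16) gives
$$
n|u|=n_{\mathcal E}f^{-\beta}|\omega|(1-\omega^2)^\beta,
$$
which is largest at $\omega^2=k$. Therefore
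$$
\dot M=4\pi\mathcal En_{\mathcal E}\sqrt k\,(1-k)^\beta B,\qquad
B=\inf_{x>x_h}R^2f^{-\beta}=\inf_{x>x_h}R^{2-2\beta}(\lambda+z)^{-\beta}. \tag{20}
$$
For $k=1$ the condition $|\omega|<1$ gives the same formula, with $(1-k)^\beta=1$ and $B=R_h^2$. We write $B_S$ for the value of $B$ on the Schwarzschild(–AdS) metric of mass $M$.

#### 1. Ultra-stiff, ultra-relativistic and radiation fluids ($1/3\le k\le1$)

For $k=1$, the inequality $B\le B_S$ is the statement $M_h\le M$.

For $1/3\le k<1$ we have $0<\beta\le1$. The function $R^{2-2\beta}(\lambda+z_M)^{-\beta}$ diverges at the Schwarzschild(–AdS) horizon and increases for $R>3M$. Its minimum $B_S$ is thus attained at some $R_c\le3M$. Since $M_h\le M$, we also have $R_c>R_h$.

If $R_c\le R(3M)$, evaluate (20) on the sphere $R=R_c$, where $z\ge z_M(R_c)$ by (8). Otherwise evaluate it at $x=3M$, where $R<R_c$ and $z\ge z_M(R_c)$ by (7). In both cases
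$$
B\le B_S. \tag{21}
$$

#### 2. Sub-relativistic fluids ($k<1/3$): the upper bound

Now $\beta>1$. If $\lambda>0$, then $R^2f^{-\beta}\to0$ at infinity and $B=0$. No steady inflow then fills the exterior, just as for Schwarzschild–AdS [5]. In particular, the $k=1/4$ flows with $\Lambda=-1$ in Ref. [10] cannot extend to infinity.

We therefore take $\lambda=0$. With $\kappa=2-2/\beta\in(0,2)$, Eq. (20) reads
$$
B=c^{-\beta},\qquad c=\sup R^\kappa z.
$$
For Schwarzschild the relevant function is
$$
b(R)=(R^\kappa z_M)^{-\beta}=R^2\Big(1-\frac{2M}R\Big)^{-\beta},\qquad
\frac{d\ln b}{dR}=\frac{2(R-R_c)}{R(R-2M)}. \tag{22}
$$
Here $R_c=(2+\beta)M$ is the radius given in (2), and $B_S=b(R_c)$.

The radius $R_0$ in (2) is the larger root of
$$
(4-\kappa)(R-3M)^2=\kappa R(R-2M). \tag{23}
$$
At $R=R_0$, the right side of (13) therefore equals $4R_0(R_0-2M)/(4-\kappa)$. It follows that $c>R_0^\kappa z_M(R_0)$, and hence
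$$
B<b(R_0)=C(k)B_S. \tag{24}
$$

To see how large $C(k)$ can be, integrate (22) with $R=R_c+\beta M\tau$:
$$
\ln C(k)=\int_0^{\tau_0}\frac{2\tau\,d\tau}{(1+\tau)(1+\tau+2/\beta)},\qquad
\tau_0=\frac{\sqrt{1-3k}}{1-k}.
$$
Both $\tau_0$ and the integrand increase as $k$ decreases. As $k\to0$ the integral tends to
$$
\int_0^1\frac{2\tau\,d\tau}{(1+\tau)^2}=2\ln2-1.
$$
Thus $C(k)$ increases strictly from $1$ to $4/e\approx1.47$ as $k$ falls from $1/3$ to $0$. For example, $C(1/4)=(9/7)^2(27/35)^{3/2}\approx1.12$.

#### 3. Sub-relativistic fluids: the constant is optimal

Choose $P=3M-x=-s$ everywhere, so that $\rho+p_t=0$ and $z'=-2s/R^4$. Any concave $R$ that equals $x$ for large $x$ then satisfies the NEC and (5).

Take $R_1\in(R_c,R_0)$ close to $R_0$, and set
$$
s_1=R_1-3M,\qquad c_1=R_1^\kappa z_M(R_1),
$$
$$
D=\frac{\kappa R_1(R_1-2M)}{4-\kappa}-s_1^2,\qquad s_2^2=\frac{4-\kappa}{2-\kappa}D.
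$$
By (23), $D$ is positive and tends to zero as $R_1\to R_0$. We may therefore assume $0<s_2<s_1$. We build $R$ from three pieces.

*Outer piece.* For $s\ge s_1$ take $R=x$. The metric is Schwarzschild, and $R^\kappa z\le c_1$ because $R_1>R_c$.

*Middle piece.* For $s_2\le s\le s_1$ define $R$ by
$$
\frac{\kappa c_1}{4-\kappa}R^{4-\kappa}=s^2+D.
$$
This matches $R_1$ at $s_1$. Differentiation gives $\kappa c_1R^{3-\kappa}R'=2s$, so $z=c_1R^{-\kappa}$ on this piece.

The piece is concave, since $R''$ has the sign of $s_2^2-s^2$. Its slope at $s_1$ is $2(R_1-3M)/[\kappa(R_1-2M)]$. This exceeds $1$ because $R_1>R_c$, so the corner at $s_1$ is also concave.

*Inner piece.* For $s\le s_2$ continue $R$ along its tangent line. At $s_2$ one finds
$$
\frac{sR'}R=\frac1{3-\kappa}<1.
$$
The line is thus positive at $s=0$ and reaches $R=0$ at a negative value of $s$. For $s<0$, $z$ decreases inward and tends to $-\infty$ as $R\to0$. It has one simple zero, which is a regular horizon with $R_h>0$.

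On this piece,
$$
R^4\big(z-c_1R^{-\kappa}\big)'=\kappa c_1R'R^{3-\kappa}-2s.
$$
The right side is convex in $s$, since $3-\kappa>1$. It vanishes at $s_2$, and so does its derivative, which there equals $2[(3-\kappa)sR'/R-1]$. It is therefore nonnegative, and integrating inward from $s_2$ gives $z\le c_1R^{-\kappa}$.

This geometry has $\sup R^\kappa z=c_1$, that is, $B=b(R_1)$. Convolving $R$ with a narrow, even, nonnegative kernel makes it smooth, keeps it concave, and leaves it equal to $x$ for large $x$. As the kernel narrows, $R$ and $z$ converge locally uniformly and the simple zero of $z$ persists, so $B\to b(R_1)$.

Letting $R_1\to R_0$, we obtain smooth BHs obeying the NEC for which $\dot M/\dot M_S(M)$ is arbitrarily close to $C(k)$. The constant in (24) is optimal.

#### 4. Sub-relativistic fluids: the dominant energy condition

An excess over Schwarzschild does not require negative energy. To show this, we place a weak shell of matter around $R=R_c$ and keep the total mass $M$ fixed.

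Use $R$ as the coordinate and write $g^{RR}=1-2\mathfrak m/R$ and $f=e^{2\delta}g^{RR}$. The functions $\rho$ and $p_r$ may be prescribed freely. The Einstein equations then give
$$
\frac{d\mathfrak m}{dR}=\frac{R^2\rho}2,\qquad
\frac{d\delta}{dR}=\frac{R(\rho+p_r)}{2g^{RR}},\qquad
p_t=p_r+\frac R2\frac{dp_r}{dR}+\theta(\rho+p_r),
$$
where $\theta=\frac14\,d\ln f/d\ln R$, $\mathfrak m(\infty)=M$ and $\delta(\infty)=0$.

For Schwarzschild, $\theta$ at $R_c$ equals $\theta_c=1/(2\beta)<1/2$. We can therefore choose a number $A_+$ with
$$
\frac1{1+\theta_c}<A_+<\frac2{1+4\theta_c}.
$$
Let $\chi(y)\ge0$ be a smooth, even bump function supported in $[-1,1]$, constant near $0$ and nonincreasing for $y>0$. With $y=(R-R_c)/\ell$, set
$$
p_r=\eta\chi,\qquad
\rho=\eta\Big(3\chi+\frac{AR_c}{2\ell}\Big|\frac{d\chi}{dy}\Big|\Big),
$$
where $A=3$ for $y<0$ and $A=A_+$ for $y>0$. Then
$$
p_t=\eta\Big[(1+\theta)\chi+\frac R{2\ell}\frac{d\chi}{dy}\Big]+\theta\rho.
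$$

Choose first $\ell$ and then $\eta>0$ small. On the shell we then have $0<\theta<1/2$ and $A_+(1+\theta)R_c>R$. The first of these gives $p_t\le\rho$, and the second gives $p_t\ge-\rho$. Also $0\le p_r\le\rho$, so the dominant energy condition holds. Inside the shell the metric is Schwarzschild with a rescaled time, so there is a regular horizon.

To first order in $\eta$, the change of $f$ at $R_c$ is
$$
\Delta f=\int_{R_c}^\infty\Big[\frac{R^2\rho}{R_c}-\frac{Rf(R_c)}{f(R)}(\rho+p_r)\Big]dR.
$$
The coefficient of $\rho$ is $(1+4\theta_c)(R-R_c)+O(\ell^2)$. An integration by parts gives
$$
\Delta f=\eta\ell R_c\Big[\frac{(1+4\theta_c)A_+}2-1\Big]\int_0^1\chi\,dy+O(\eta\ell^2),
$$
which is negative for small $\ell$. Since $b$ has a unique nondegenerate minimum at $R_c$, the first-order change of $\ln B$ is $-\beta\Delta f/f(R_c)>0$. For every $k<1/3$, therefore, some BH obeying the dominant energy condition has $\dot M>\dot M_S(M)$.

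### B. Polytropic and other barotropic test fluids

Take a general barotropic fluid, and consider first the Schwarzschild metric. The function $R^2J(1-2M/R)$ diverges at infinity. By (19) it decreases near the horizon, because
$$
\frac{1-a^2}{2a^2f}=\frac{h^2}{2a^2\mathcal E^2}\to\infty\qquad\text{as }f\to0.
$$
It therefore has a global minimum at some radius $R_c>2M$.

Let $k_c$ be the value of $a^2$ at this sonic point, and put $\beta_c=(1-k_c)/(2k_c)$ and $f_c=1-2M/R_c$. Stationarity gives $R_c=(2+\beta_c)M$. This is also the Schwarzschild sonic radius of the isothermal fluid with $k=k_c$.

The concavity of $\ln J$ in $\ln f$ gives
$$
J(f)\le J(f_c)\,(f/f_c)^{-\beta_c}.
$$
For any BH of mass $M$ obeying the NEC, Eqs. (21) and (24) then imply
$$
\inf R^2J(f)\le J(f_c)f_c^{\beta_c}\inf R^2f^{-\beta_c}\le C(k_c)\,R_c^2J(f_c). \tag{25}
$$
In other words, $\dot M\le C(k_c)\dot M_S(M)$.

## VI. Black hole mass accretion rate

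### A. General bounds

By (11), $f$ lies below the Schwarzschild(–AdS) function with the same horizon radius. Since $J$ is decreasing, Eq. (18) gives $\dot M\ge\dot M_S(M_h)$. For $k=1$ this is an equality, by (20). Together with Sec. V, this proves the following.

**Theorem 1.** *Let the BH (3) satisfy (5) and the NEC.*

1. *For $p=k\varepsilon$ with $1/3\le k\le1$ and $\Lambda\le0$,*
$$\dot M_S(M_h)\le\dot M\le\dot M_S(M).$$
2. *For $p=k\varepsilon$ with $0<k<1/3$ and $\Lambda=0$,*
$$\dot M_S(M_h)\le\dot M<C(k)\,\dot M_S(M),$$
*with $C(k)$ given by (2). No smaller constant is valid. Some BHs obeying the dominant energy condition have $\dot M>\dot M_S(M)$.*
3. *For a general barotropic fluid and $\Lambda=0$,*
$$\dot M_S(M_h)\le\dot M\le C(k_c)\,\dot M_S(M)<\frac4e\,\dot M_S(M),$$
*where $k_c$ is the squared sound speed at the Schwarzschild sonic point. The constant $4/e$ is the best one valid for the whole class.*

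The lower bounds, and the upper bound in part 1, are attained by Schwarzschild(–AdS).

### B. The EH black hole with scalar hair

For the exact solution (14) we can say more. We consider BHs that satisfy (15), and any fluid of Sec. III, with $k\ge1/3$ if $\lambda>0$.

Suppose that two such BHs have $f_2(R)>f_1(R)$ for all $R\ge R_{h,2}$. Then $f_1(R_{h,2})<0$, so $R_{h,2}<R_{h,1}$. Evaluate (18) for the second BH at the radius where the first reaches its infimum. This gives $\dot M_2<\dot M_1$. For $k=1$ the same conclusion follows from $B=R_h^2$. It is thus enough to compare the functions (14) at a fixed radius $R_1\ge R_{h,2}$.

*Comparison with Schwarzschild.* Condition (15) gives $q\ge0$. Since also $x\ge R$, we have $z\ge z_m(R)$. The inequality is strict unless $\nu=Q=0$.

*Mass and EH coupling.* The function $z$ is affine in $m$ and in $\alpha$. The coefficient of $m$ is negative, and so is that of $\alpha$ when $Q\ne0$.

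*Magnetic charge.* Exchanging the integrations in (14) shows that $Q$ enters $z(R_1)$ through
$$
\int_{R_1}^\infty gW\,dR,\qquad W(R)=\frac Rx\int_{R_1}^R\frac{d\tilde R}{\tilde R^3\tilde x}.
$$
The weight $W$ is positive and increasing. For $Q_1^2<Q_2^2$ and $R_1^4\ge4\alpha Q_2^2$,
$$
g_2-g_1\ge4(Q_2^2-Q_1^2)\Big(\frac1{R^2}-\frac{2R_1^4}{R^6}\Big).
$$
The last factor changes sign once, from negative to positive, and its integral over $R>R_1$ is $3/(5R_1)>0$. Its integral against $W$ is therefore positive, and $z_2>z_1$.

*Scalar charge.* Put $w=\nu^2/4$, so that $\partial_w(1/x)=-1/(2x^3)$. Where $g\ge0$, Eq. (14) gives $\partial_wq\ge-q/(2x^2)$ and $q\le4Q^2/R$. Hence
$$
\partial_wz(R_1)=\int_{R_1}^\infty\Big(\partial_wq+\frac{6m-q}{2x^2}\Big)\frac{dR}{R^3x}
\ge\int_{R_1}^\infty\frac{3m-q}{R^3x^3}\,dR.
$$
This is positive for every $w$ if $4Q^2\le3mR_1$.

These four comparisons give the following result.

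**Theorem 2.** *For the fluids just specified, among the exact hairy EH black holes with $\Lambda\le0$ and $R_h^4\ge4\alpha Q^2$:*

1. *$\dot M<\dot M_S(m)$ unless $\nu=Q=0$.*
2. *$\dot M$ strictly decreases with $|Q|$. It strictly increases with $m$, and with $\alpha$ when $Q\ne0$.*
3. *$\dot M$ strictly decreases with $\nu$, provided the BH with the larger $\nu$ satisfies $4Q^2\le3mR_h$.*

In this range, the theorem establishes the trends in $Q$ and $\nu$ suggested in Ref. [10]. The trend in $\alpha$ is opposite to the one reported there, where a radius-dependent quantity is plotted in place of the conserved flux.

The energy condition cannot be dropped. For $Q\ne0$ and $\alpha\to\infty$, Eq. (14) gives $R_h\to\infty$, so the ultra-stiff rate is unbounded at fixed mass.

As an example of the exact dependence on the hair, take radiation and $Q=0$. Then $P=3m-x$, and the sonic point lies at $r=3m-\nu/2$. For $0<\nu<6m$,
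$$
\frac{\dot M}{\dot M_S(m)}=\Big(\lambda+\frac1{27m^2}\Big)\Big[\lambda-\frac4{\nu^2}+\frac{12m}{\nu^3}\ln\frac{6m+\nu}{6m-\nu}\Big]^{-1}.
$$
This ratio falls from $1$ to $0$ as $\nu$ increases from $0$ to $6m$.

## VII. Conclusion

Under the null energy condition, the horizon area and the mass of a static spherical BH confine its accretion rate to the interval (1). The Schwarzschild BH is always the slowest accretor for its horizon area. For an isothermal fluid, it is the fastest for its mass exactly when $k\ge1/3$. For softer fluids hair can raise the rate, by a factor whose supremum is $C(k)<4/e$. The hairy EH black hole accretes more slowly than Schwarzschild(–AdS) whenever it obeys the energy condition.

All these results concern test fluids on static, spherically symmetric backgrounds. We have not determined the best constant under the dominant energy condition, nor the best constant for an individual polytrope with $k_c<1/3$.
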